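\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\maj}{maj}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\G}{\mathrm{G}_{\delta}}
\newcommand{\K}{\mathrm{K}_{\delta}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\title[Complexity and renormalized volume]{Complexity and renormalized volume of minimally bounded regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the ``complexity = volume'' conjecture for boundary regions in the random tensor network model of holography. When the minimal cut is unique, the least number of gates that approximately prepares the state of a region is exactly the number of vertices the cut encloses. In a continuum limit this gives the volume enclosed by an area-minimizing hypersurface, whose finite part in an asymptotically hyperbolic Einstein four-manifold is the renormalized volume of Gursky, McKeown and Tyrrell. We also determine all linear inequalities among these renormalized volumes.
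\end{abstract}

\maketitle

\section{Introduction}

Let $(X^4,g_+)$ be an asymptotically hyperbolic Einstein (AHE) manifold with conformal infinity $M$, and let $r$ be a geodesic defining function. Suppose that a minimal hypersurface $Y$, meeting $M$ in a surface $\Sigma$, cuts off a region $X^+$ with ideal boundary $M^+$. The part $X^+_\varepsilon$ of $X^+$ on which $r\ge\varepsilon$ has volume
\begin{equation}\label{exp}
\vol(X^+_\varepsilon)=c_0\varepsilon^{-3}+c_2\varepsilon^{-1}+V_+^++o(1).
\end{equation}
Extending a theorem of Anderson \cite{And}, Gursky, McKeown and Tyrrell \cite{GMT} proved that
\begin{equation}\label{gb}
\pi^2\big(4\chi(X^+)-\chi(\Sigma)\big)=3V_+^++\frac18\int_{X^+}|W_{g_+}|^2+\int_Y\mathcal{C}_Y,
\end{equation}
where $W_{g_+}$ is the Weyl tensor and $\mathcal{C}_Y$ is a pointwise conformal invariant of $Y$. In particular, the renormalized volume $V_+^+$ does not depend on $r$.

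The physical motivation given in \cite{GMT} is a conjecture. When $Y$ is area-minimizing, the volume of $X^+$ should measure the complexity of the quantum state that holography assigns to $M^+$ (\cite{Sus,Ali,BC}). The companion statement for the area of $Y$ is the Ryu--Takayanagi formula, which is a theorem in the random tensor network model of Hayden, Nezami, Qi, Thomas, Walter and Yang \cite{HNQ}. We know of no corresponding theorem for the volume. One may count the tensors lying in $X^+$ and call the result the complexity, as in \cite{Abt}. The conjecture says that this count is a property of the state: the tensors outside $X^+$ can be dispensed with, and no other construction uses fewer than those inside.

In this paper we prove that statement. We use two measures of the complexity of a state $\rho$ at tolerance $\delta$; precise definitions are in section \ref{notsec}. The \emph{gate complexity} $\G(\rho)$ is the least number of tensors with $k$ binary indices, connected in any way at all, that prepare a purification of a state within $\delta$ of $\rho$. It is a form of the purification complexity of \cite{AHS}. The \emph{algorithmic complexity} $\K(\rho)$ is the length of the shortest program that prints such a state, and involves no choice of gates.

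To attach a state to a manifold, divide $\{r\ge\varepsilon\}$ into cells of equal volume $\mu$ and diameter at most $h$. Put a Gaussian tensor with $k$ binary indices in each cell, and join two cells by a number of wires proportional to the measure of the geodesic segments of length about $\ell$ between them. The wires that leave through $X^+\cap\{r=\varepsilon\}$ carry a random state $\rho$, the \emph{state of $M^+$}. Our first main result is the following.

\begin{theorem}\label{contthm}
Let $(X^4,g_+)$ be asymptotically hyperbolic, and let $X^+$ be a region bounded by an area-minimizing hypersurface with no closed components. Fix a small $\varepsilon>0$, let $\rho$ be the state of $M^+$, and put $\delta=1/k$. Then
\[
\lim\ \mu\,\G(\rho)=\lim\ \frac{\mu\,\K(\rho)}{2^{k+1}\log_2(1/\delta)}=\vol(X^+_\varepsilon),
\]
where $k\to\infty$, then $h\to0$, then $\ell\to0$. Precisely, given $\tau>0$, if $\ell<\ell_0(\tau)$ and $h<h_0(\ell)$, then with probability tending to one as $k\to\infty$ both quantities are within $\tau$ of $\vol(X^+_\varepsilon)$.
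\end{theorem}

The Einstein condition is not needed here. When it holds, we may combine the theorem with \cite{GMT}.

\begin{corollary}
If in addition $X$ and $Y$ are as in \cite[Theorem 1.1]{GMT}, then the limiting complexity of $M^+$ has the expansion \eqref{exp}. Its finite part is independent of $r$ and is given by the Gauss--Bonnet formula \eqref{gb}.
\end{corollary}

Behind Theorem \ref{contthm} is an exact result for finite graphs. We call a graph \emph{reduced} if no two or more of its tensors can be contracted to a single tensor with at most $k$ indices; without this condition there can be trivial savings. Let $S_-\subset S_+$ be the smallest and the largest set of vertices enclosed by a minimal cut for the boundary region $A$.

\begin{theorem}\label{discthm}
Let $\rho$ be the state of $A$ in the random tensor network of a reduced graph. Let $k\to\infty$ and $\delta\to0$ with $\log(1/\delta)=o(k)$. With probability tending to one,
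\begin{gather}
|S_-|\le\G(\rho)\le|S_+|,\label{gate}\\
|S_-|-o(1)\le\frac{\K(\rho)}{2^{k+1}\log_2(1/\delta)}\le|S_+|+o(1).\label{kolm}
\end{gather}
If $S_+$ can be built up one vertex at a time so that the size of the cut strictly decreases, then the upper bound in \eqref{gate} is attained by a circuit of isometries acting on maximally mixed qubits.
\end{theorem}

So if the minimal cut is unique, the gate complexity equals the enclosed volume as an integer. The complexities of a region and of its complement then add up to that of the whole state. Caputa, Di Giulio and Loc \cite{CDL} asked whether any notion of subsystem complexity obeys such a sum rule.

The closest rigorous results concern random unitary circuits. Haferkamp et al.\ \cite{HFK} bounded exact complexity from below by counting dimensions, and Chen et al.\ \cite{CHH} obtained linear growth of approximate complexity from unitary designs. Haah and Stanford \cite{HS} and Fan et al.\ \cite{FHKM} proved that the complexity of a subsystem has the transitions that holography predicts. These works give bounds on complexity and do not identify it with a volume. Our lower bound is also a count of parameters. We make the count stable under approximation by magnifying a small ball of states with a linear map, and using the fact that K\"ahler volumes depend only on cohomology.

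A second question is which relations the numbers $V_+^+$ satisfy among themselves. For areas this is the problem of the holographic entropy cone \cite{BNO}, which is open. For volumes, superadditivity is known \cite{AHS}, and the problem of finding the full cone was raised in \cite{CDL}. It has a complete answer. Let $A_1,\dots,A_N$ be disjoint domains in the conformal infinity of an AHE four-manifold. For nonempty $I\subset\{1,\dots,N\}$, let $V_I$ be the renormalized volume of the smallest area-minimizing region bounded by $\bigcup_{i\in I}A_i$. We call such data a \emph{configuration} (see section \ref{conesec}). An \emph{intersecting up-set} is a family of nonempty subsets of $\{1,\dots,N\}$ that is closed under taking supersets and has no two disjoint members.

\begin{theorem}\label{conethm}
The inequality $\sum_Ic_IV_I\ge0$ holds for every configuration if and only if
\begin{equation}\label{cond}
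\sum_{I\ni i}c_I=0\ \text{ for every }i,\qquad\sum_{I\in\cF}c_I\ge0\ \text{ for every intersecting up-set }\cF.
\end{equation}
It holds for every configuration as soon as it holds for those in convex cocompact hyperbolic four-manifolds.
\end{theorem}

For example, the Erd\H{o}s--Ko--Rado theorem \cite{EKR} becomes
\[
\sum_{|I|=j}V_I\le\binom{N-1}{j-1}V_{\{1,\dots,N\}}\qquad(1\le j\le N/2).
\]
This does not follow from superadditivity, as $V_I=\lfloor|I|/2\rfloor$ shows for $N=5$, $j=2$. The link between minimally bounded regions and the access structures of secret sharing appears in \cite{CS,BFM}, and the passage from graphs to manifolds in our proof is modeled on \cite{BNO}.

We note the limits of these results. Theorems \ref{contthm} and \ref{discthm} concern a model at large bond dimension, and we prove nothing about conformal field theories; for their thermal states, the estimates of \cite{AHS} did not match the volume. When the last hypothesis of Theorem \ref{discthm} fails, our optimal network need not be unitary, and unitary complexity is expected to exceed the volume \cite{BGPS}. The examples that prove Theorem \ref{conethm} have disconnected conformal infinity, so further inequalities may hold in $\mathbb{H}^4$ itself.

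Section \ref{notsec} fixes notation. Theorems \ref{discthm}, \ref{contthm} and \ref{conethm} are proved in sections \ref{discsec}, \ref{contsec} and \ref{conesec}, in that order. The appendix contains two estimates from complex geometry.

\section{Setting and Notation}\label{notsec}

Throughout, $X$ is a compact connected four-manifold with boundary $M$, and $g_+$ is a metric on its interior of the form $r^{-2}(dr^2+\bar h_r)$ near $M$. It is AHE if $\mathrm{Ric}(g_+)=-3g_+$. We write $X_\varepsilon=\{r\ge\varepsilon\}$. A set is \emph{area-minimizing} if no change in a compact part of the interior lowers its perimeter $\Per$. Its boundary is then a smooth embedded minimal hypersurface \cite{Giu}. Sets that differ by a null set are identified.

A \emph{state} on a finite-dimensional Hilbert space $\cH_A$ is a nonnegative operator of trace one. A nonzero vector $x\in\cH_A\otimes\cH'$ \emph{purifies} the state $\tr_{\cH'}(xx^*)/|x|^2$. The distance $d(\rho,\sigma)$ is the least value of $\sin\angle(x,y)$ over purifications $x,y$ of $\rho,\sigma$. It is a metric \cite{GLN}. Note that $\sin\angle(x,y)\le|x-y|/|x|$, and that
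\begin{equation}\label{supp}
\tr\big((1-\Pi)\rho\big)\le d(\rho,\sigma)^2\quad\text{if $\Pi$ is the projection onto the range of $\sigma$.}
\end{equation}
The norm $\|\cdot\|$ of an operator is the Hilbert--Schmidt norm.

Put $D=2^k$. A \emph{gate} is any element of $(\C^2)^{\otimes k}=\C^D$. Let $\cH_A$ be a tensor product of qubits. A network with $m$ gates has $mk$ gate indices and one further index for each qubit of $\cH_A$. Its \emph{wiring} specifies, for each index, whether it is joined to another index, set equal to $0$, or joined to a new auxiliary qubit. Contraction gives a vector in $\cH_A\otimes\cH'$, where $\cH'$ is the space of the auxiliary qubits. If this vector is nonzero, the network \emph{prepares} the state that it purifies. Unitary circuits with gates on at most $k/2$ qubits are a special case, even with ancillas and postselection.

We let $\G(\rho)$ be the least number of gates in a network that prepares a state within $\delta$ of $\rho$. We let $\K(\rho)$ be the length in bits of the shortest program, for a fixed universal machine, that prints a state with entries in $\mathbb{Q}(i)$ within $\delta$ of $\rho$.

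A \emph{graph} consists of a set $\cV$ of $n$ vertices, two terminals $A$ and $B$, and symmetric rational weights $w_{xy}\ge0$ on pairs of distinct points of $\cV\cup\{A,B\}$, with
\begin{equation}\label{reg}
\sum_yw_{vy}=1\qquad(v\in\cV).
\end{equation}
For $U\subset\cV\cup\{A,B\}$, let $w(U)$ be the total weight of the pairs with exactly one point in $U$. The graph is \emph{reduced} if $w(S)>1$ for every $S\subset\cV$ with $|S|\ge2$. The \emph{cut function} is $a(S)=w(S\cup\{A\})$, for $S\subset\cV$, and $a_0$ is its minimum. By submodularity there are a smallest minimizer $S_-$ and a largest minimizer $S_+$.

Let $k$ be a multiple of the denominators of the weights, and join $x$ to $y$ by $kw_{xy}$ wires. The wires ending at $A$ and $B$ are the qubits of $\cH_A$ and $\cH_B$. At the vertices put independent gates $T_v$ whose entries are independent complex Gaussians of mean zero and variance $1/D$. Contraction gives $\psi=\psi(T)\in\cH_A\otimes\cH_B$, which we multiply by the constant that makes $\E|\psi|^2=1$. The \emph{state of $A$} is the state $\rho$ purified by $\psi$. Since $\psi$ factors through the wires of a minimal cut, $\rho$ has rank at most $R=D^{a_0}$.

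Finally we define the graph of Theorem \ref{contthm}. Take any measurable partition of $X_\varepsilon$ into cells $Q_v$ of equal volume $\mu$ and diameter at most $h<\ell/2$, where $\ell$ is less than the injectivity radius. Let $Q_A$ and $Q_B$ be the parts of $\{r<\varepsilon\}$ inside and outside $X^+$. Choose $x$ uniformly in $Q_v$ and $\xi$ uniformly in $\{\xi\in T_xX:\frac12<|\xi|<1\}$, and let $w_{vy}$ be the probability that $\exp_x(\ell\xi)\in Q_y$. Put $w_{AB}=0$. Then $w_{vv}=0$, condition \eqref{reg} holds, and $w_{uv}=w_{vu}$ by Liouville's theorem.

These weights need not be rational. However, the nonnegative solutions of \eqref{reg} with given support form a rational polytope, so we may replace them by nearby rational weights. We take the change so small that it creates no new minimizer of $a$ and preserves every strict inequality $w(S)>1$. It then plays no role below.

\section{Complexity of Random Tensor Networks}\label{discsec}

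In this section the graph is fixed and reduced, and implied constants depend only on it. Choose $0<\kappa\le1$ so that $w(S)\ge1+\kappa$ when $|S|\ge2$, and $a(S)\ge a_0+\kappa$ when $S$ is not a minimizer.

We begin with the second moment formula of \cite{HNQ}. For $Z\subset\{A,B\}$, let $\psi_Z$ be the partial trace of $\psi\psi^*$ over the terminals not in $Z$. Let $\psi'$ be obtained from $\psi$ by replacing the gates in a set $Q\subset\cV$ by independent copies. Then
\begin{equation}\label{wick}
\E\tr(\psi_Z\psi'_Z)=\sum_{S\subset\cV\setminus Q}D^{-w(S\cup Z)}.
\end{equation}
Indeed, the left side involves two copies of the network, interchanged at the terminals in $Z$. By Wick's formula, $\E(T_vT_v^*\otimes T_vT_v^*)$ is $D^{-2}$ times the sum of the identity and the interchange, while at a vertex of $Q$ only the identity appears. Let $S$ be the set of vertices where we choose the interchange. A wire contributes $4$ if its ends make the same choice and $2$ otherwise, which gives \eqref{wick}. Taking $Z=\{A,B\}$ and passing to complements, we find
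\begin{equation}\label{overlap}
\E|\langle\psi,\psi'\rangle|^2=\sum_{Q\subset S\subset\cV}D^{-w(S)}.
\end{equation}

Since $\psi$ is linear in each gate, we may write $\psi=J_vT_v$, where $J_v:\C^D\to\cH_A\otimes\cH_B$ depends only on the other gates. Let $J=(J_v)_{v\in S_-}$. This is the differential of $\psi$ in the directions of the gates in $S_-$. Operators on $\cH_A$ act on $\cH_A\otimes\cH_B$ through the first factor. The next lemma says that $J$ is nearly an isometry, and that no subspace of $\cH_A$ of dimension $R$ captures much of its image.

\begin{lemma}\label{good}
There is an event $\mathcal{E}$, of probability tending to one, on which
\begin{enumerate}
\item $\frac12\le|\psi|^2\le2$, and $\frac12\le|T_v|^2\le2$ for all $v$;
\item $\|J^*J-1\|^2\le D^{1-\kappa/4}$;
\item $\tr(J^*\Pi J)\le D^{1-\kappa/4}$ for every orthogonal projection $\Pi$ on $\cH_A$ of rank at most $R$.
\end{enumerate}
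\end{lemma}

\begin{proof}
By \eqref{overlap} with $Q=\emptyset$, we have $\E|\psi|^4=1+O(1/D)$. Likewise $\E|T_v|^4=1+1/D$, and (1) follows from Chebyshev's inequality.

Let $T'_v$ denote independent copies of the gates. With $Q=\{v\}$, formula \eqref{overlap} gives
\[
D^{-2}\,\E\|J_v^*J_v\|^2=\E|\langle J_vT_v,J_vT'_v\rangle|^2=D^{-1}+O(D^{-1-\kappa}).
\]
As $\E\tr J_v^*J_v=D$, it follows that $\E\|J_v^*J_v-1\|^2=O(D^{1-\kappa})$. For $u\ne v$, the vectors $J_uT'_u$ and $J_vT'_v$ have independent gates at $u$ and at $v$, and the same gates elsewhere. So \eqref{overlap} with $Q=\{u,v\}$ gives
\[
D^{-2}\,\E\|J_u^*J_v\|^2=\E|\langle J_uT'_u,J_vT'_v\rangle|^2=O(D^{-1-\kappa}).
\]
Thus $\E\|J^*J-1\|^2=O(D^{1-\kappa})$, and (2) follows from Markov's inequality.

For (3), let $\tau_v=D^{-1}\tr_{\cH_B}(J_vJ_v^*)$, which is the average of $\psi_A$ over $T_v$. If $v\in S_-$, no set that omits $v$ minimizes $a$. Hence, by \eqref{wick},
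\[
\E\|\tau_v\|^2=\sum_{S\not\ni v}D^{-a(S)}=O(D^{-\kappa}/R).
\]
For every $\Pi$ of rank at most $R$,
\[
\tr(J^*\Pi J)=D\sum_{v\in S_-}\tr(\Pi\tau_v)\le D\sqrt R\sum_{v\in S_-}\|\tau_v\|.
\]
The right side does not depend on $\Pi$ and has expectation $O(D^{1-\kappa/2})$. We apply Markov's inequality again.
\end{proof}

The lower bounds rest on the following estimate. Assume $S_-\ne\emptyset$, and put
\[
q=|S_-|D-\lceil20D^{1-\kappa/4}\rceil-1=(|S_-|-o(1))D.
\]

\begin{lemma}\label{ball}
For large $k$, every state $\sigma$ on $\cH_A$ and every $\delta>0$,
\[
\Pr\big(\mathcal{E}\cap\{d(\rho,\sigma)\le\delta\}\big)\le2^{nD}(8\delta)^{2q}.
\]
\end{lemma}

\begin{proof}
We may assume that the event is not empty. Fix one of its outcomes, and let $\Pi$ be the projection onto the range of the corresponding state. The rank of $\Pi$ is at most $R$. Put $\eta=2\delta$. By the triangle inequality and \eqref{supp}, we have $|(1-\Pi)\psi|\le\eta|\psi|$ throughout the event. Define
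\[
L=\Pi+\eta^{-1}(1-\Pi),\qquad F(T)=L\psi(T).
\]
The map $F$ is multilinear, and on the event $0<|F|^2\le2|\psi|^2\le4$.

Fix an outcome in the event. By Lemma \ref{good}, the operator $J^*J$ has at most $16D^{1-\kappa/4}$ eigenvalues below $\frac34$, and $J^*\Pi J$ has at most $4D^{1-\kappa/4}$ eigenvalues above $\frac14$. If $\xi\in\bigoplus_{v\in S_-}\C^D$ is orthogonal to the corresponding eigenvectors, then $|(1-\Pi)J\xi|^2\ge\frac12|\xi|^2$. We impose the one further condition $\langle LJ\xi,F\rangle=0$. This leaves a subspace of dimension at least $q$. On it, the Hermitian forms $\theta$ and $\omega$ of Lemma \ref{jac} satisfy
\[
\theta(\xi)=\frac{|LJ\xi|^2}{|F|^2}\ge\frac{|\xi|^2}{8\eta^2}\ge\frac{\omega(\xi)}{16\eta^2}.
\]
Since $\theta$ is positive on this subspace, the subspace injects into the tangent space of $(\C\mathbb{P}^{D-1})^n$. Lemma \ref{jac} with $\Lambda=(8\delta)^{-2}$ now gives the result.
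\end{proof}

\begin{proof}[Proof of Theorem \ref{discthm}]
We first prove the lower bounds, which are trivial if $S_-=\emptyset$. Let $m=|S_-|-1$. A network with at most $m$ gates has $O(k)$ indices, so there are $2^{O(k\log k)}$ wirings. For a fixed wiring, the output vector is a homogeneous polynomial of degree at most $m$ in at most $mD$ variables. By Lemma \ref{cover}, every state prepared with this wiring is within $\delta$ of one of $(4n/\delta^2)^{mD}$ fixed states. If $\G(\rho)\le m$, then $\rho$ is within $2\delta$ of one of these. For large $k$ we have $2q-2mD\ge D$, so Lemma \ref{ball} gives
\begin{align*}
\Pr\big(\mathcal{E}\cap\{\G(\rho)\le m\}\big)&\le2^{O(k\log k)}\,(4n/\delta^2)^{mD}\,2^{nD}(16\delta)^{2q}\\
&\le2^{O(k\log k)}\big((2^{11}n)^n\delta\big)^D.
\end{align*}
This tends to zero.

There are fewer than $2^{b+1}$ programs of length at most $b$. Take $b=2q\log_2(1/(8\delta))-(n+1)D$. By Lemma \ref{ball}, the event $\mathcal{E}\cap\{\K(\rho)\le b\}$ has probability at most $2^{1-D}$. As $b=(|S_-|-o(1))\,2D\log_2(1/\delta)$, this is the lower bound in \eqref{kolm}.

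We turn to the upper bounds. Let $\cH_\gamma$ be the space of the wires in the cut $S_+$; it has dimension $R$. Write $\psi=(U\otimes1)\phi$, where $U:\cH_\gamma\to\cH_A$ is the contraction of the gates in $S_+$ and $\phi\in\cH_\gamma\otimes\cH_B$ is the contraction of the others. The two factors are independent. We normalize them so that $\E\,U^*U=1$ and $\E|\phi|^2=1$. Then $\tau=\tr_{\cH_B}(\phi\phi^*)$ has mean $R^{-1}$ times the identity. Apply \eqref{wick} to the graph in which $S_+$ is merged with $A$. Since $S_+$ is the largest minimizer,
\[
\E\|\tau-R^{-1}\|^2=\sum_{S\supsetneq S_+}D^{-a(S)}=O(D^{-\kappa}/R).
\]
Regard $U\sqrt\tau$ and $x=R^{-1/2}U$ as vectors in $\cH_A\otimes\cH_\gamma^*$. The first purifies $\rho$ and has norm $|\psi|$. The second is, up to a constant, the output of a network with $|S_+|$ gates. By independence and the inequality $|\sqrt t-R^{-1/2}|\le\sqrt R\,|t-R^{-1}|$,
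\[
\E\|U\sqrt\tau-x\|^2=\E\|\sqrt\tau-R^{-1/2}\|^2=O(D^{-\kappa}).
\]
So with probability tending to one, $x$ purifies a state within $D^{-\kappa/4}=o(\delta)$ of $\rho$, and $|x|\ge\frac12$. This proves \eqref{gate}.

Next choose a power $\eta$ of $2$ within a factor $2$ of $\delta/\log(1/\delta)$. For $v\in S_+$, round the entries of $\sqrt D\,T_v$ to the nearest points of $\eta\mathbb{Z}[i]$, and let $\tilde x$ be the resulting vector. By symmetry, the rounded entries and the rounding errors have mean zero. For independent gates with independent, identically distributed entries of mean zero, $\E|x|^2$ is the product of the numbers $\E|T_v|^2$. Replacing the gates one at a time therefore gives $\E|x-\tilde x|^2=O(\eta^2)=o(\delta^2)$. Hence $\tilde x$ purifies a state with entries in $\mathbb{Q}(i)$ that is within $\delta$ of $\rho$, with probability tending to one. On $\mathcal{E}$, each rounded gate is given by a point of $\mathbb{Z}^{2D}$ of norm $O(\sqrt D/\eta)$, and there are at most $(C/\eta)^{2D}$ such points. A program of length $2|S_+|D\log_2(C/\eta)+O(k)$ thus prints the state. This proves \eqref{kolm}.

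Finally, suppose that $S_+=\{v_1,v_2,\dots\}$ and that $a(\{v_1,\dots,v_j\})$ is strictly decreasing in $j\ge0$. By \eqref{reg}, more than half of the wires at $v_j$ lead to $\{A,v_1,\dots,v_{j-1}\}$. Regard $T_{v_j}$ as a map $U_j$ from its other wires to these, normalized by $\E\,U_j^*U_j=1$. Then $U$ is the composition of the $U_j$, each extended by the identity on the remaining wires. Each $U_j$ is a Gaussian matrix with $D^\beta$ columns and $D^{1-\beta}$ rows for some $\beta<\frac12$. With probability tending to one, its singular values are within $D^{-\kappa'}$ of $1$ for some $\kappa'>0$ \cite{DS}. Replacing each $U_j$ by the isometry in its polar decomposition changes $x$ by $O(D^{-\kappa'})=o(\delta)$, and gives the required circuit.
\end{proof}

\begin{remark}
The proof shows that \eqref{gate} also holds for every fixed tolerance $\delta\le(2^{12}n)^{-n}$.
\end{remark}

\section{The Continuum Limit}\label{contsec}

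We now prove Theorem \ref{contthm}. We must show that the graph of section \ref{notsec} is reduced and that its minimal cuts converge to $X^+$. The second point is a convergence result for nonlocal perimeters of a familiar kind (\cite{BBM,GS}). We give a short proof by subadditivity, in the manner of \cite{EO}.

Embed $X_{\varepsilon/2}$ isometrically in a closed connected Riemannian manifold $\widehat X$, and extend $X^+\cap X_{\varepsilon/2}$ to a set $E_0\subset\widehat X$ of finite perimeter. Call a set \emph{admissible} if it agrees with $E_0$ outside $X_\varepsilon$.

\begin{lemma}\label{uniq}
$E_0$ is the only admissible set of least perimeter.
\end{lemma}

\begin{proof}
It has least perimeter because $X^+$ is area-minimizing. Another minimizer gives an area-minimizing set $E\subset X$ that equals $X^+$ outside $X_\varepsilon$. Its boundary is a smooth minimal hypersurface that agrees with $Y$ near $M$. Every component of $Y$ leaves $X_\varepsilon$, so $Y\subset\partial E$ by unique continuation. The perimeters are equal, so $\partial E=Y$. The indicator function of $E\triangle X^+$ is then locally constant, and it vanishes near $M$.
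\end{proof}

Let $\mathcal{T}=\{\xi\in T\widehat X:\frac12<|\xi|<1\}$, with Liouville measure normalized to project to the Riemannian volume. Let $\gamma_\xi$ be the geodesic with initial velocity $\xi$. For $u\in L^\infty(\widehat X)$ define
\[
\cP_t(u)=\int_{\mathcal{T}}|u(\gamma_\xi(t))-u(\gamma_\xi(0))|\,d\xi,
\]
and write $\cP_t(E)=\cP_t(1_E)$. The geodesic flow preserves $d\xi$, so
\begin{equation}\label{sub}
\cP_{jt}(u)\le j\,\cP_t(u)\quad(j\in\mathbb{N}),\qquad|\cP_t(u)-\cP_t(u')|\le2\|u-u'\|_{L^1}.
\end{equation}
Let $c$ be the mean of $|\xi^1|$ over $\{\frac12<|\xi|<1\}\subset\mathbb{R}^4$, and let $|Du|$ be the total variation of $u$. Then
\begin{equation}\label{tv}
\cP_t(u)\le c\,t\,|Du|,\qquad\liminf_{t\to0}\cP_t(u)/t\ge c\,|Du|.
\end{equation}
For smooth $u$ the first inequality follows by integrating along geodesics, and in general by approximation. For the second, the difference quotients converge as distributions on $\mathcal{T}$ to $du(\xi)$, whose total mass is $c|Du|$.

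\begin{lemma}\label{conv}
Suppose that $E_i$ are admissible, $\ell_i\to0$, and $\limsup\cP_{\ell_i}(E_i)/\ell_i\le c\Per(E_0)$. Then $\vol(E_i\triangle E_0)\to0$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $1_{E_i}$ converges weak-$*$ to a function $u$ with $0\le u\le1$. Fix $t>0$, and put $t_i=\ell_i\lfloor t/\ell_i\rfloor$. The functions $1_{E_i}(\gamma_\xi(t_i))$ converge weak-$*$ on $\mathcal{T}$ to $u(\gamma_\xi(t))$, as one sees by moving the flow onto a continuous test function. By lower semicontinuity and \eqref{sub},
\[
\cP_t(u)\le\liminf\cP_{t_i}(E_i)\le c\,t\Per(E_0).
\]
Letting $t\to0$ and using \eqref{tv}, we get $|Du|\le\Per(E_0)$. The sets $\{u>s\}$, $0<s<1$, are admissible. By the coarea formula and Lemma \ref{uniq}, almost all of them equal $E_0$. So $u=1_{E_0}$, and the lemma follows by testing against $1_{E_0}$ and $1-1_{E_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contthm}]
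Take $\ell$ so small that geodesic segments of length $\ell$ starting in $X_\varepsilon$ stay in $X_{\varepsilon/2}$. For $S\subset\cV$, put $Q_S=\bigcup_{v\in S}Q_v$ and $E_S=Q_S\cup(E_0\setminus X_\varepsilon)$. By the definition of the weights,
\begin{equation}\label{dict}
\cP_\ell(Q_S)=2\mu\,w(S),\qquad\cP_\ell(E_S)=2\mu\,a(S)+\text{const},
\end{equation}
where the constant does not depend on $S$.

\begin{claim}
For fixed $\ell$, the graph is reduced when $h$ is small enough.
\end{claim}

\begin{proof}
The point $\exp_x(\ell\xi)$ has a density bounded by a constant $C_\ell$, so $w_{uv}\le C_\ell\mu$. If $|S|\ge2$ and $\mu|S|\le1/(3C_\ell)$, then $w(S)\ge|S|(1-C_\ell\mu|S|)\ge\frac43$.

Now let $b$ be the infimum of $\cP_\ell(E)$ over sets $E\subset X_\varepsilon$ of volume at least $1/(3C_\ell)$. If $b=0$, a weak-$*$ limit gives a function $u\ne0$, vanishing outside $X_\varepsilon$, with $\cP_\ell(u)=0$. For almost every $x$, this $u$ is constant on the shell $\{\ell/2<\operatorname{dist}(x,\cdot)<\ell\}$. So $u$ is locally constant, hence zero, which is a contradiction. Thus $b>0$. By \eqref{dict}, the remaining sets $S$ have $w(S)\ge b/(2\mu)$, which exceeds $1$ for small $h$.
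\end{proof}

Let $S_0$ be the set of cells contained in $E_0$. Then $\vol(E_{S_0}\triangle E_0)=O(h)$. If $S$ minimizes $a$, then \eqref{dict}, \eqref{sub} and \eqref{tv} give
\[
\cP_\ell(E_S)\le\cP_\ell(E_{S_0})\le c\,\ell\Per(E_0)+O(h).
\]
By Lemma \ref{conv}, $\mu|S_\pm|\to\vol(X^+_\varepsilon)$ along any sequence of partitions with $\ell\to0$ and $h\le\ell^2$. The theorem now follows from the claim and Theorem \ref{discthm}.
\end{proof}

\section{Inequalities for Renormalized Volume}\label{conesec}

In this section $X$ is AHE. A \emph{domain} is a compact smooth codimension-zero submanifold $A$ of $M$; it may be empty or contain whole components of $M$. Let $y$ be a function on $M$ that is positive in the interior of $A$, negative outside $A$, and equal to the signed distance near $\partial A$. Let $\bar\eta$ be the mean curvature of $\partial A$, extended to $M$ so as to be constant along short normal segments.

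A set is \emph{asymptotic to $A$} if, for small $r$, it differs from $\{y>\frac14\bar\eta r^2\}$ only where $|y-\frac14\bar\eta r^2|\le Cr^4|\log r|$. The regions of \cite{GMT} have this form, by \cite{GW}. A \emph{wedge} for $A$ is an area-minimizing set asymptotic to $A$. The computation in \cite[Section 3]{GMT} shows that its volume has the expansion \eqref{exp}, with
\begin{equation}\label{coef}
c_0=\frac13\vol(A),\qquad c_2=-\frac18\int_AR_{\bar h_0}-\frac14\int_{\partial A}\bar\eta.
\end{equation}
A \emph{configuration} consists of $X$ and disjoint domains $A_1,\dots,A_N$ such that each $A_I=\bigcup_{i\in I}A_i$ has a smallest wedge $X_I$. This is so, for instance, if the wedges exist and are unique. We let $V_I$ be the constant term in the expansion of the volume of $X_I$.

\begin{proof}[Proof of Theorem \ref{conethm}]
We first show that \eqref{cond} is sufficient. The following is the usual cut-and-paste argument (see \cite{Hea}).

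\begin{claim}\label{nest}
If $I\subset I'$, then $X_I\subset X_{I'}$. If $I\cap I'=\emptyset$, then $X_I\cap X_{I'}=\emptyset$.
\end{claim}

\begin{proof}
Let $\Per_\varepsilon$ denote perimeter in $\{r>\varepsilon\}$. Two sets asymptotic to the same domain differ on $\{r=\varepsilon\}$ in a set of area $O(\varepsilon|\log\varepsilon|)$. So if $E$ is asymptotic to $A_I$, then $\Per_\varepsilon(X_I)\le\Per_\varepsilon(E)+o(1)$ as $\varepsilon\to0$ outside a null set. If the reverse inequality also holds, then $E$ is a wedge, since a compactly supported improvement of $E$ would contradict this bound.

If $I\subset I'$, then $X_I\cap X_{I'}$ and $X_I\cup X_{I'}$ are asymptotic to $A_I$ and $A_{I'}$. The sum of their perimeters is at most $\Per_\varepsilon(X_I)+\Per_\varepsilon(X_{I'})$. Hence $X_I\cap X_{I'}$ is a wedge for $A_I$, and so it contains $X_I$. For disjoint $I,I'$ we argue in the same way with $X_I\setminus X_{I'}$ and $X_{I'}\setminus X_I$.
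\end{proof}

By the claim, $\{I:x\in X_I\}$ is an intersecting up-set for almost every $x$. Thus $\sum c_I1_{X_I}\ge0$, and we integrate this over $X_\varepsilon$. The coefficients \eqref{coef} are additive over the disjoint domains $A_i$, so the divergent terms cancel by the first condition in \eqref{cond}. Letting $\varepsilon\to0$ gives $\sum c_IV_I\ge0$.

Conversely, suppose that the inequality holds in all convex cocompact hyperbolic four-manifolds. Take $A_i=M$ and the other domains empty. By \cite{And}, $V_I=\frac43\pi^2\chi(X)$ if $i\in I$, and $V_I=0$ otherwise. Hyperbolic space has $\chi=1$ and a Schottky manifold of rank two has $\chi=-1$. Hence $\sum_{I\ni i}c_I=0$.

Now fix an intersecting up-set $\cF$. For $I\subset\{1,\dots,N\}$, put $f(I)=1$ if $I\in\cF$ and $f(I)=0$ otherwise, and put
\[
f(I\cup\{0\})=1-f(\{1,\dots,N\}\setminus I).
\]
Then $f$ is a monotone Boolean function of variables $x_0,\dots,x_N$. It is self-dual, meaning that negating all the variables negates $f$. By a theorem of Post \cite{Post}, such a function is a composition of the majority function of three variables. (For three distinct variables $x,y,z$, monotonicity gives $f=\maj(f|_{x:=y},f|_{y:=z},f|_{z:=x})$, and one inducts on the number of variables.) Using $\maj(x,x,x)=x$, we may represent $f$ by a complete ternary tree of positive depth whose leaves are labeled by indices in $\{0,\dots,N\}$.

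Give the edges of the tree positive weights that depend only on the depth and strictly increase toward the leaves. Given $I$, assign the value $1$ to the leaves with labels in $I$ and $0$ to the other leaves. The \emph{cost} of an extension of this assignment to the whole tree is the total weight of the edges whose ends have different values. The only extension of least cost is the one that evaluates the formula. Indeed, in any other extension, changing the value at a deepest incorrect vertex saves at least the weight of one edge to a child, and loses at most the smaller weight of the edge to the parent.

We realize this tree by a hyperbolic orbifold. Let $P\subset\mathbb{H}^4$ be the compact right-angled $120$-cell. Choose four pairwise disjoint facets, call them north, south, east and west, and regard the other facets as mirrors. Fix isometries from north to south and from east to west. Gluing copies of $P$ in the pattern of $(\mathbb{Z}/t)^2$ or $\mathbb{Z}^2$ gives a hyperbolic orbifold, which we call a \emph{sheet} of side $t$ or an infinite sheet.

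We \emph{link} two sheets by undoing one east--west gluing in each and regluing crosswise. We link a sheet to a leaf with label $i$ by undoing one such gluing and attaching to each of the two exposed facets $\Delta$ a funnel $([0,\infty)\times\Delta,\ ds^2+\cosh^2s\,g_\Delta)$ with label $i$.

In the union of two infinite sheets with one link, let $\lambda$ be the infimum of the perimeters of sets that agree with one of the sheets outside a compact set. In an infinite sheet linked to one leaf, let $\lambda'$ be the infimum of the perimeters of sets that consist of the two funnels and a bounded part of the sheet. Both numbers are positive. For any such set fills at least half of some copy of $P$, or all of the unit collar of a funnel, and at most half of an adjacent copy of $P$. The relative isoperimetric inequality in the union of these two pieces bounds its perimeter from below.

Put a sheet of side $t^2$ at the root of the tree and a sheet of side $t$ at every other vertex that is not a leaf. Replace each edge by a number of links that depends only on its depth. Give the edge a weight equal to this number times $\lambda$, or times $\lambda'$ at the leaves, and choose the numbers so that the weights strictly increase toward the leaves. Place the links so that their mutual distances tend to infinity with $t$.

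The result is a connected convex cocompact hyperbolic orbifold. By Selberg's lemma it has a finite regular cover $X$ that is a manifold. Let $A_i$ be the ideal boundary of the funnels of $X$ with label $i$, for $1\le i\le N$. The level sets of $s>0$ are strictly convex. So wedges for $A_I$ exist, contain the funnels with labels in $I$, and avoid the other funnels. They are closed under intersections and limits, so there is a smallest one $X_I$. It is invariant under the deck group, and therefore descends to a set $E_I$ of least perimeter in the orbifold.

\begin{claim}\label{root}
For large $t$, apart from a bounded number of copies of $P$, the root sheet lies inside $E_I$ if $I\in\cF$ and outside $E_I$ otherwise.
\end{claim}

\begin{proof}
Let $\lambda_I$ be the least cost in the tree. Take the union of the sheets and funnels to which the formula gives the value $1$. Near each link whose ends have different values, modify it by a nearly optimal set from the definition of $\lambda$ or $\lambda'$, or by the complement of one. This shows that $\Per(E_I)\le\lambda_I+o(1)$ as $t\to\infty$.

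By the monotonicity formula, $\partial E_I$ then meets only a bounded number of copies of $P$. When these are removed from a sheet, one component contains all but a bounded number of the copies. Give the sheet the value $1$ or $0$ according as this component is inside or outside $E_I$. In each of its sheets, a link is surrounded by a square ring of copies of $P$ that has bounded radius and lies in that component. If the ends of the link have different values, the part of $E_I$ or of its complement within these rings extends to a competitor in the definition of $\lambda$ or $\lambda'$. For large $t$ the neighborhoods of different links are disjoint, so $\Per(E_I)$ is at least the cost of our assignment. As there are only finitely many assignments, it must be the one of least cost when $t$ is large. That one has the value $f(I)$ at the root.
\end{proof}

Use the geodesic defining function $r=2e^{-s}$ in the funnels. The integral of $\cosh^3s$ is $\sinh s+\frac13\sinh^3s$, which has no constant term in $r$, so the funnels contribute nothing to $V_I$. If $\nu$ is the degree of the cover, Claim \ref{root} gives
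\[
V_I=\nu\vol(P)\big(t^4f(I)+O(t^2)\big).
\]
Dividing $\sum c_IV_I\ge0$ by $\nu t^4$ and letting $t\to\infty$, we obtain $\sum_{I\in\cF}c_I\ge0$.
\end{proof}

\section{Appendix}

Here we prove the two estimates used in section \ref{discsec}. Their ingredients are classical; see \cite{Dem,Ful}. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and identify a real $(1,1)$-form with a Hermitian form so that $dd^c|z|^2$ corresponds to $|\xi|^2$.

Let $F$ be a multilinear map from $(\C^D)^n$ to a finite-dimensional Hilbert space. On $\mathbb{P}=(\C\mathbb{P}^{D-1})^n$, put $\omega=\sum_vdd^c\log|T_v|^2$ and, where $F\ne0$, put $\theta=dd^c\log|F|^2$. Pulled back to $(\C^D)^n$, these satisfy
\[
\omega(\xi)\le\sum_v\frac{|\xi_v|^2}{|T_v|^2},\qquad\theta(\xi)=\frac{|dF(\xi)|^2}{|F|^2}-\frac{|\langle dF(\xi),F\rangle|^2}{|F|^4}.
\]

\begin{lemma}\label{jac}
Let $T_1,\dots,T_n$ be independent Gaussian vectors as in section \ref{notsec}, and let $\Lambda>0$. The probability that $F(T)\neq0$ and $\theta\ge\Lambda\omega$ on some $q$-dimensional subspace of the tangent space of $\mathbb{P}$ at $T$ is at most $2^{nD}\Lambda^{-q}$.
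\end{lemma}

\begin{proof}
Let $p=n(D-1)$. The law of $T$ on $\mathbb{P}$ is $\omega^p$, normalized. For $s>0$, the form
\[
\theta_s=dd^c\log\big(|F|^2+s\,|T_1\otimes\dots\otimes T_n|^2\big)
\]
is smooth, nonnegative and cohomologous to $\omega$. So $\int\theta_s^q\wedge\omega^{p-q}=\int\omega^p$. By Fatou's lemma,
\[
\int_{\{F\ne0\}}\theta^q\wedge\omega^{p-q}\le\int_{\mathbb{P}}\omega^p.
\]
The integrand on the left is $\binom pq^{-1}\sigma_q\,\omega^p$, where $\sigma_q$ is the $q$th elementary symmetric function of the eigenvalues of $\theta$ relative to $\omega$. These eigenvalues are nonnegative, and on the event in question at least $q$ of them are at least $\Lambda$. There the integrand is at least $2^{-p}\Lambda^q\omega^p$.
\end{proof}

\begin{lemma}\label{cover}
Let $F:\C^p\to\C^{Q+1}$ be a nonzero homogeneous polynomial map of degree $m\ge1$, and let $0<\delta\le1$. In the metric $\sin\angle$, the image of $F$ in $\C\mathbb{P}^Q$ is covered by at most $(4m/\delta^2)^p$ balls of radius $\delta$, whatever $Q$ may be.
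\end{lemma}

\begin{proof}
The closure $Z$ of the image is an irreducible variety of dimension $s<p$. A generic intersection of $s$ hyperplanes meets $Z$ in $\deg Z$ points, all in the image. The hyperplanes pull back to $s$ hypersurfaces of degree $m$, whose intersection has at most $m^s$ irreducible components by B\'ezout's inequality. Different points give different components, so $\deg Z\le m^s$.

Measure volume on $Z$ by the $s$th power of the Fubini--Study form, so that the total volume is $\deg Z$. In the affine chart centered at a point of $Z$, the ball of radius $t<1$ is $\{|z|<b\}$, with $t^2=b^2/(1+b^2)$. By Stokes's theorem and Lelong's inequality,
\[
\int_{Z\cap\{|z|<b\}}\big(dd^c\log(1+|z|^2)\big)^s=(1+b^2)^{-s}\int_{Z\cap\{|z|<b\}}(dd^c|z|^2)^s\ge t^{2s}.
\]
The balls of radius $\delta/2$ about the points of a maximal $\delta$-separated subset of $Z$ are disjoint. Such a subset therefore has at most $m^s(2/\delta)^{2s}$ points, and the balls of radius $\delta$ about them cover $Z$.
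\end{proof}

\end{document}
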